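\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rc}{r_{\mathrm{conv}}}
\newcommand{\rmer}{r_{\mathrm{mer}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Meromorphic continuation of $q$-reals]{Toeplitz determinants and meromorphic continuation of $q$-deformed real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-reals, continued fractions, Toeplitz determinants, two-point Pad\'e approximation, meromorphic continuation.}

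\begin{abstract}
We characterize the $q$-deformed real numbers among all power series: certain Toeplitz determinants must all be equal to~$1$.
We then study Etingof's question of which $q$-reals extend meromorphically to the unit disk.
Such an extension is impossible unless the mean of the first~$n$ partial quotients tends to infinity.
When this mean grows faster than $\log\log n$, we give a necessary and sufficient condition, and we express the radii of convergence and of meromorphy through the zeros of explicit polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Morier-Genoud and Ovsienko~\cite{MGO} attached to every real number~$x$ a series~$[x]_q$ with integer coefficients.
It is defined as a limit of $q$-rationals~\cite{MGOqR}, and its coefficients are produced by an algorithm.
This paper deals with two basic questions about these series.
Which power series are $q$-reals?
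And how far can the function~$[x]_q$ be continued?

Since $[x+1]_q=q[x]_q+1$, it is enough to consider $0\le x<1$, and then $[x]_q$ has no constant term.
To any series $f\in q\C[[q]]$ we attach a \emph{companion} series in~$q^{-1}$ and a two-sided sequence~$(\mu_k)$:
\begin{equation}
\label{CompEq}
\widehat f(q):=\frac{f(q^{-1})+q-1}{(1-q)\,f(q^{-1})+q}\;\in\;1+q^{-1}\C[[q^{-1}]],
\qquad\qquad
\widehat f-f=:\sum_{k\in\Z}\mu_k\,q^k.
\end{equation}
Let $D_n(f):=\det\left(\mu_{i-j}\right)_{0\le i,j<n}$ be the corresponding Toeplitz determinants.
Recall that rationals increasing to a rational number~$y$ have $q$-deformations converging to a series different from~$[y]_q$.
This was observed in~\cite{MGO}, and the limit is the \emph{left $q$-rational} of Bapat, Becker and Licata~\cite{BBL}.

\begin{thm}
\label{CharThm}
A series $f\in q\C[[q]]$ satisfies
$$
D_n(f)=1\qquad\hbox{for all }n\ge1
$$
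if and only if $f=[x]_q$ for some $x\in[0,1)$, or $f$ is the left $q$-rational attached to some rational $y\in(0,1]$.
\end{thm}

Integrality of the coefficients is not assumed: it follows from the equations.
For comparison, the Hankel determinants with values $-1,0,1$ found in~\cite{OP,HP} concern the metallic numbers, whereas Theorem~\ref{CharThm} applies to every real number.

We turn to the second question.
For an irrational $x=[0,a_1,a_2,\ldots]$, put
$$
s_n:=a_1+\cdots+a_n.
$$
Let $\rc(x)$, respectively $\rmer(x)$, be the largest $r\le1$ such that $[x]_q$ extends holomorphically, respectively meromorphically, to the disk $|q|<r$.

The lower bound $\rc(x)\ge\frac{3-\sqrt5}2$, conjectured in~\cite{LMOV}, was proved by Etingof and Ovsienko~\cite{EO}.
Less is known at the other end of the range.
Evans, Veselov and Winn~\cite{EVW} studied the rationals with radius of convergence~$1$, and showed that a $q$-deformed quadratic irrational has a branch point inside the unit disk.
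Etingof~\cite{Eti} found closed formulas for $[e]_q$ and for certain ratios of Bessel values, which show that these series are meromorphic in the whole unit disk.
He asked for which real numbers this happens~\cite[Section~3.1]{Eti}.
The approximation property behind Theorem~\ref{CharThm} gives a general obstruction.

\begin{thm}
\label{MeanThm}
There is an absolute constant~$C$ such that, for every irrational $x\in(0,1)$,
$$
\limsup_{n\to\infty}\frac{n}{s_n}\le C\sqrt{1-\rmer(x)}.
$$
In particular, if $[x]_q$ is meromorphic in the unit disk, then $s_n/n\to\infty$.
\end{thm}

Thus the $q$-deformation of every badly approximable number has a singularity in the unit disk that is not a pole.

When the mean $s_n/n$ is large, the continued fraction breaks into almost independent blocks.
Let $\lambda(m):=\log\log(m+16)$, and define the \emph{height} of an index $l\ge1$ by
$$
H(l):=\inf_{I\ni l}\;\frac{\sum_{i\in I}a_i}{|I|\,\lambda(|I|)},
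$$
where $I$ runs over the finite intervals of positive integers containing~$l$.
A \emph{system of walls} is a sequence $l_1<l_2<\cdots$ such that $H(l_j)/\log j\to\infty$.
It cuts the continued fraction into the (possibly empty) blocks $\bb_j:=(a_{l_j+1},\ldots,a_{l_{j+1}-1})$.

To a block $\bb=(b_1,\ldots,b_m)$ we attach a polynomial $K_\bb\in1+q\Z[q]$, defined in~\eqref{KEq} below.
It is the denominator of the $q$-rational $[0,b_1,\ldots,b_m]_q$ if $m$ is even, and of the corresponding left $q$-rational if $m$ is odd.
Put
$$
z(\bb):=\min\big(\{1\}\cup\{|q|:K_\bb(q)=0\}\big).
$$
By Kronecker's theorem, $z(\bb)=1$ if and only if $K_\bb$ is a product of cyclotomic polynomials.

\begin{thm}
\label{WallThm}
Let $x\in(0,1)$ be an irrational number such that
\begin{equation}
\label{GrowthEq}
\frac{s_n}{n\log\log n}\longrightarrow\infty.
\end{equation}
Then systems of walls exist, and for each of them
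$$
\rmer(x)=\liminf_{j\to\infty}z(\bb_j),
\qquad\qquad
\rc(x)=\lim_{j\to\infty}z(a_1,\ldots,a_{l_j-1}).
$$
In particular, $[x]_q$ is meromorphic in the unit disk if and only if $z(\bb_j)\to1$.
\end{thm}

Condition~\eqref{GrowthEq} holds for almost every~$x$, see~\cite{DV}.
It also holds for all Hurwitz numbers, such as~$e$, and for these the criterion becomes a finite computation.

Theorems~\ref{MeanThm} and~\ref{WallThm} answer Etingof's question for all irrationals except those whose mean $s_n/n$ tends to infinity while~\eqref{GrowthEq} fails.
We do not settle this borderline case; see Remark~\ref{GapRem}.

The paper is organized as follows.

In Section~\ref{DefSec} we show that $q$-rationals approximate a $q$-real and its companion simultaneously.

In Section~\ref{ToepSec} we prove Theorem~\ref{CharThm}.

In Section~\ref{MeanSec} we prove Theorem~\ref{MeanThm}, using the geometry of numbers.

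In Section~\ref{WallSec} we show that the blocks decouple, and prove Theorem~\ref{WallThm}.

In Section~\ref{ExSec} we discuss Hurwitz numbers and~$\pi$.

\section{$q$-reals and their companions}\label{DefSec}

In this section we recall the matrix description of $q$-reals and collect the properties needed later.
Matrices act on series by linear-fractional transformations.

\subsection{The matrix formulas}
The maps $x\mapsto x+1$ and $x\mapsto\frac{x}{x+1}$ are deformed into
$$
\mR=\begin{pmatrix}q&1\\0&1\end{pmatrix},
\qquad\qquad
\mL=\begin{pmatrix}q&0\\q&1\end{pmatrix}.
$$
If a word~$W$ in $\mR$ and $\mL$ sends $0$ to~$y$ at $q=1$, then $W(0)=[y]_q$; see~\cite{MGOqR}.
For the unit interval it is convenient to use
$$
G_0:=\mL,
\qquad\qquad
G_1:=\mL\mR\mL^{-1}=\begin{pmatrix}0&q\\-1&1+q\end{pmatrix},
$$
both of determinant~$q$.
For $c\in\{0,1\}$, the matrix~$G_c$ maps $q\C[[q]]$ bijectively onto $cq+q^2\C[[q]]$, and it is a $q$-adic contraction.

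Given a sequence $c=(c_1,c_2,\ldots)$ of zeros and ones, put
$$
M_m:=G_{c_1}\cdots G_{c_m},
\qquad\qquad
f_c:=\lim_{m\to\infty}M_m(0)\in q\Z[[q]].
$$
At $q=1$, the matrices $G_0$ and $G_1$ map $[0,1)$ onto $[0,\frac12)$ and $[\frac12,1)$.
Hence the sequences that do not end in $111\cdots$ code the points $x\in[0,1)$, and $f_c=[x]_q$ by the stabilization theorem of~\cite{MGO}.
The other sequences give the left $q$-rationals attached to the rationals of~$(0,1]$.
The code of an irrational $x=[0,a_1,a_2,\ldots]$ is $0^{a_1-1}1^{a_2}0^{a_3}\cdots$, so that
\begin{equation}
\label{WordEq}
M_{s_n-1}\,\mL=\mL^{a_1}\mR^{a_2}\mL^{a_3}\cdots\qquad(n\hbox{ factors}).
\end{equation}

The polynomial $K_\bb$ of the introduction is the second entry of the vector
\begin{equation}
\label{KEq}
\mL^{b_1}\mR^{b_2}\cdots\mR^{b_m}\begin{pmatrix}0\\1\end{pmatrix}\quad(m\hbox{ even}),
\qquad\qquad
\mL^{b_1}\mR^{b_2}\cdots\mL^{b_m}\begin{pmatrix}1\\1-q\end{pmatrix}\quad(m\hbox{ odd}).
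\end{equation}

\subsection{Two symmetries}
Both statements of the next lemma are known.
The first expresses the symmetry $q\mapsto q^{-1}$ studied by Jouteur~\cite{Jou}.
The second comes from the unitarity of the Burau representation~\cite{Squ}, which was applied to $q$-rationals in~\cite{Eti}.

\begin{lem}
\label{SymLem}
{\rm(i)} If $g\in q\C[[q]]$ and $f=M_m(g)$, then $\widehat f=M_m(\widehat g)$.

{\rm(ii)} If $|q|=1$ and $\re q\le0$, then $\|M_m(q)^{-1}\|\le3$.
\end{lem}

\begin{proof}
Let $\mC=\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$.
Then $G_0=\mC^{-1}\mR$ and $G_1=q\,\mC\mR^{-1}$.

(i) By definition, $\widehat f=\mJ\big(f(q^{-1})\big)$, where $\mJ=qI+(1-q)\mC^{-1}$.
The matrix~$\mJ$ commutes with~$\mC$, and $\mR(q)\,\mJ=q\,\mJ\,\mR(q^{-1})$.
Hence $G_c(q)\,\mJ$ and $\mJ\,G_c(q^{-1})$ are proportional.

(ii) Consider the Hermitian form
$$
h(A,B)=|A|^2+|B|^2-2\re\frac{A\bar B}{1-\bar q}.
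$$
It is preserved by~$\mR$, because
$$
|1-q|^2\,h=|B-(1-q)A|^2-(q+\bar q-1)|B|^2.
$$
Since $\re\frac1{1-\bar q}=\frac12$, it is a combination of $|A|^2+|B|^2-\re A\bar B$ and $\im A\bar B$, so it is also preserved by~$\mC$.
Finally, $|1-q|\ge\sqrt2$, so the ratio of~$h$ to $|A|^2+|B|^2$ lies between $1-2^{-1/2}$ and $1+2^{-1/2}$.
\end{proof}

\subsection{Approximation at $0$ and at $\infty$}
The columns of~$M_m$ solve a two-point Pad\'e problem, and they do so over~$\Z$.

\begin{prop}
\label{PadeProp}
Let $f=M_m(g)$ with $g\in q\C[[q]]$, and let $\binom AB=M_m\binom uv$, where $u,v$ are Laurent polynomials.

{\rm(i)} There are $\alpha\in1+q\C[[q]]$ and $\alpha'\in1+q^{-1}\C[[q^{-1}]]$ such that
$$
A-fB=q^m\alpha\,(u-gv),
\qquad\qquad
A-\widehat fB=\alpha'\,(u-\widehat gv).
$$

{\rm(ii)} The pair $u,v$ consists of polynomials of degree at most~$\ell$ if and only if $A,B$ are polynomials of degree at most $m+\ell$ and
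\begin{equation}
\label{PadeEq}
A-fB=O(q^m)\ \hbox{ at }0,
\qquad\qquad
A-\widehat fB=O(q^\ell)\ \hbox{ at }\infty.
\end{equation}
\end{prop}

\begin{proof}
Let $(\gamma,\delta)$ be the second row of~$M_m$.
Since $\det M_m=q^m$, the identities in~(i) hold with $\alpha=1/(\gamma g+\delta)$ and, by Lemma~\ref{SymLem}, with $\alpha'=q^m/(\gamma\widehat g+\delta)$.
These series have constant term~$1$.
For $m=1$ this is seen by inspection, and the general case follows by multiplying the factors.

The entries of~$M_m$ have degree at most~$m$, so the ``only if'' part of~(ii) follows from~(i).
Conversely, \eqref{PadeEq} says that $u-gv$ has order at least~$0$, and that $u-\widehat gv$ has degree at most~$\ell$.
The identities
$$
B=\alpha^{-1}v+\gamma\,(u-gv)=q^m\alpha'^{-1}v+\gamma\,(u-\widehat gv)
$$
then show that $v$ has order at least~$0$ and degree at most~$\ell$.
The same follows for~$u$.
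\end{proof}

\section{Toeplitz determinants}\label{ToepSec}

The link between two-point continued fractions and Toeplitz determinants is classical; see~\cite{MM}.
In our situation each new determinant imposes a quadratic equation, whose roots are the two possible digits.

\subsection{Proof of Theorem~\ref{CharThm}}

\begin{lem}
\label{DetLem}
If $f=M_m(g)$, where $g=cq+O(q^2)$ with $c\in\C$, then
$$
D_{m+2}(f)=(c^2-c+1)\,D_{m+1}(f).
$$
\end{lem}

\begin{proof}
By~\eqref{CompEq}, $\widehat g=1+(c-1)q^{-1}+\cdots$.
Take $u=cq$ and $v=1+cq$.
Then
$$
u-gv=O(q^2),
\qquad\qquad
u-\widehat gv=-(c^2-c+1)+O(q^{-1}).
$$
Let $\binom AB=M_m\binom uv$.
The polynomial~$B$ has degree at most $m+1$, and $B(0)=1$ because $G_0$ and $G_1$ fix~$\binom01$ at $q=0$.
Apply Proposition~\ref{PadeProp}(i) to
$$
(\widehat f-f)B=(A-fB)-(A-\widehat fB).
$$
The constant term of this series is $c^2-c+1$, and the coefficients of $q,\ldots,q^{m+1}$ vanish.
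So the Toeplitz matrix of size $m+2$ sends the coefficient vector of~$B$ to $(c^2-c+1,0,\ldots,0)$.
Multiply by the adjugate matrix and compare the first entries.
\end{proof}

We always have $D_1(f)=\mu_0=1$.
If $f=f_c$, then Lemma~\ref{DetLem} applies for every~$m$ with the coefficient $c_{m+1}\in\{0,1\}$, and all the determinants equal~$1$.

Conversely, let all the determinants equal~$1$, and suppose that we have written $f=M_m(g)$ with $g=cq+O(q^2)$.
This is trivially possible for $m=0$.
The lemma gives $c^2-c+1=1$, so $c\in\{0,1\}$.
Therefore $g=G_c(g')$ with $g'\in q\C[[q]]$, and we may continue with $c_{m+1}=c$.
By induction, $f$ is the series attached to a sequence of zeros and ones.
Theorem~\ref{CharThm} is proved.

\subsection{The golden ratio}
For $x=\frac{\sqrt5-1}2$ one has $f=q-q^2+2q^3-4q^4+\cdots$ and $\widehat f=1-q^{-2}+q^{-3}+\cdots$.
The numbers $D_1,\ldots,D_4$ are the leading minors of
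$$
\begin{pmatrix}
1&0&-1&1\\
-1&1&0&-1\\
1&-1&1&0\\
-2&1&-1&1
\end{pmatrix},
$$
and each of them is~$1$.

\section{Growth of the partial quotients}\label{MeanSec}

In this section we prove Theorem~\ref{MeanThm}.
As in the rationality criteria of Borel and P\'olya, we play analytic continuation against integrality.
If $f=[x]_q$ is meromorphic in a large disk, then~\eqref{PadeEq} has small integer solutions.
All solutions come from~$M_m$, and this will force $M_m$ to be small.

Since $n\le s_n$, we may assume that $\rmer(x)>\frac12$.
Fix $r$ with $\frac12<r<\rmer(x)$, and put
$$
\varepsilon:=\sqrt{\log(1/r)}<1,
\qquad
m:=s_n-1,
\qquad
\ell:=\lceil\varepsilon m\rceil.
$$
In this section the constants implied by $O(\cdot)$ may depend on $x$ and~$r$, but not on~$n$.

\subsection{Small solutions}

\begin{lem}
\label{SiegelLem}
There is a $2\times2$ matrix~$U$ over~$\Z[q]$, with entries of degree at most~$\ell$ and $\det U\ne0$, such that
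$$
\max_{|q|\le1}\|M_mU\|\le e^{4\varepsilon m+O(\log m)}.
$$
\end{lem}

\begin{proof}
Conditions~\eqref{PadeEq} are $2m$ linear equations for the $2N$ coefficients of $A$ and~$B$, where $N=m+\ell+1\le2m+1$.
Let $\mathcal A$ be their matrix; it has integer entries.
Since $M_m$ is invertible over $\Z[q^{\pm1}]$, Proposition~\ref{PadeProp}(ii) shows that the integer solutions are exactly the vectors $M_m\binom uv$ with $u,v\in\Z[q]$ of degree at most~$\ell$.
They form a lattice~$\Lambda$ of rank $2\ell+2$, and $\mathcal A$ has full rank.

Let us estimate the singular values of~$\mathcal A$.
Write $f=p+f_0$, where $p$ is the sum of the principal parts of~$f$ at its poles in $|q|\le r$.
The $k$-th coefficient of~$f_0$ is $O(r^{-k})$.
Let $p_0$ and $p_\infty$ be the expansions of~$p$ at $0$ and at~$\infty$.
The coefficients of~$p_\infty$ are bounded.
The two-sided series $p_0-p_\infty$ is annihilated by the denominator of~$p$, so its Toeplitz matrices have bounded rank.
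Hence the $N\times N$ Toeplitz matrix of $f=(f_0+p_\infty)+(p_0-p_\infty)$ is the sum of a matrix with entries $O(r^{-N})$ and a matrix of bounded rank.

The same is true of~$\widehat f$, because
$$
\widehat f(q^{-1})=\frac{1-q+qf(q)}{1-(1-q)f(q)}
$$
is holomorphic at~$0$ and meromorphic wherever $f$ is.
Consequently, all singular values of~$\mathcal A$ are at most $e^{O(m)}$, and all but $O(1)$ of them are $O(mr^{-N})$.
The covolume of~$\Lambda$ is at most their product $(\det\mathcal A\mathcal A^{T})^{1/2}$; see~\cite{BV}.
Thus
$$
\log\operatorname{covol}\Lambda\le4\varepsilon^2m^2+O(m\log m).
$$

Let $1\le\sigma_1\le\cdots\le\sigma_{2\ell+2}$ be the successive minima of~$\Lambda$.
Minkowski's second theorem gives
$$
\sigma_{\ell+2}^{\,\ell+1}\le\sigma_1\cdots\sigma_{2\ell+2}\le(2\ell+2)^{\ell+1}\operatorname{covol}\Lambda,
$$
so that $\log\sigma_{\ell+2}\le4\varepsilon m+O(\log m)$.
Take $\ell+2$ linearly independent vectors of~$\Lambda$ of length at most~$\sigma_{\ell+2}$.
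The corresponding pairs $(u,v)$ are not all proportional over~$\Q(q)$, since pairs of degree at most~$\ell$ with a given ratio form a space of dimension at most $\ell+1$.
Take two non-proportional pairs as the columns of~$U$.
\end{proof}

\subsection{Proof of Theorem~\ref{MeanThm}}
By Lemma~\ref{SymLem}(ii), we have $\|U\|\le3\|M_mU\|$ on the left half of the unit circle.
By the Bernstein--Walsh inequality~\cite[Theorem~5.5.7]{Ran}, the maximum of a polynomial of degree at most~$\ell$ on the unit disk is at most $C_0^\ell$ times its maximum on this half-circle, with $C_0$ absolute.
Hence
$$
\max_{|q|\le1}\|U\|\le C_0^\ell\,e^{4\varepsilon m+O(\log m)}.
$$
Next, $\det U$ is a nonzero integer polynomial of degree at most~$2\ell$.
By Chebyshev's theorem on polynomials of least deviation, there is $q_0\in[\frac12,1]$ with $|\det U(q_0)|\ge8^{-2\ell}$.
Writing $M_m=(M_mU)U^{-1}$, we obtain
\begin{equation}
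\label{UpperEq}
\|M_m(q_0)\|\le(64\,C_0)^\ell\,e^{8\varepsilon m+O(\log m)}.
\end{equation}

On the other hand, right multiplication by~$\mL$ sends a row $(\gamma,\delta)$ to $(q\gamma+q\delta,\delta)$, and right multiplication by~$\mR$ sends it to $(q\gamma,\gamma+\delta)$.
Start from the row $(0,1)$ at $q=q_0$.
The second entry never decreases, and each occurrence of $\mL\mR$ multiplies it by at least $1+q_0$.
By~\eqref{WordEq}, the lower right entry of $M_m\mL$ at~$q_0$ is therefore at least $(3/2)^{\lfloor n/2\rfloor}$.

Comparing with~\eqref{UpperEq}, we get $n\le C_1\varepsilon m+O(\log m)$ with $C_1$ absolute.
Thus $\limsup n/s_n\le C_1\varepsilon$.
Since $\varepsilon^2\le2(1-r)$, the theorem follows by letting $r$ tend to~$\rmer(x)$.

\section{The decoupling phenomenon}\label{WallSec}

In this section we show that the denominator of a block almost factorizes at any index of large height, and we deduce Theorem~\ref{WallThm}.
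The factorization holds outside a family of small disks, as is usual in the theory of rational approximation.
We call the sum of the radii the \emph{size} of such a family.
If the size is less than $(r'-r)/2$, then the family misses the circle $|q|=\rho$ for a set of $\rho\in(r,r')$ of positive measure.

\subsection{A change of coordinate}
Put
$$
\beta=\frac{q}{1-q+q^2},
\qquad
T=\begin{pmatrix}q&0\\0&1\end{pmatrix},
\qquad
F=\begin{pmatrix}-1&1\\-\beta&1\end{pmatrix}.
$$
The function $1-\beta=(1-q)^2/(1-q+q^2)$ has neither zeros nor poles in the open unit disk, and $F^2=(1-\beta)I$.
Conjugation by $\left(\begin{smallmatrix}q-1&1\\0&1\end{smallmatrix}\right)$ turns $\mR$ into~$T$, and $\mL$ into $FTF^{-1}$.
For $0\le i<j$ define
$$
E_{ij}=\begin{pmatrix}*&Q_{ij}\\Q'_{ij}&P_{ij}\end{pmatrix}:=F\,T^{a_{i+1}}F\,T^{a_{i+2}}\cdots T^{a_{j-1}}F,
\qquad
Z_{ij}:=\frac{Q_{ij}}{P_{ij}},
\qquad
Y_{ij}:=\frac{Q'_{ij}}{P_{ij}}.
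$$
The entries of~$E_{ij}$ are holomorphic in the unit disk, and $P_{ij}(0)=1$.
On each smaller disk they are bounded by~$C^{j-i}$, with $C$ depending only on the disk.

Grouping the factors as $FT^bF=(1-\beta)(FTF^{-1})^b$ and comparing with~\eqref{KEq}, we find
$$
P_{ij}=\frac{(1-q)^{m}}{(1-q+q^2)^{\lceil m/2\rceil}}\;K_{(a_{i+1},\ldots,a_{j-1})},
\qquad m=j-i-1.
$$
So $P_{ij}$ and the polynomial of the block have the same zeros in the open unit disk.
The same grouping gives $Z_{0j}=1+(q-1)\,[0,a_1,\ldots,a_{j-1}]_q$ for odd~$j$.

For $i<l<j$, the factorization $E_{ij}=E_{il}T^{a_l}E_{lj}$ yields
\begin{align}
P_{ij}&=P_{il}P_{lj}\big(1+q^{a_l}\,Y_{il}Z_{lj}\big),\label{FactEq}\\[2pt]
Z_{ij}-Z_{il}&=q^{a_{i+1}+\cdots+a_l}\,\frac{(\beta-1)^{l-i}\,Q_{lj}}{P_{il}P_{ij}},\label{ZEq}\\[2pt]
Y_{ij}-Y_{lj}&=q^{a_l+\cdots+a_{j-1}}\,\frac{(\beta-1)^{j-l}\,Q'_{il}}{P_{lj}P_{ij}}.\label{YEq}
\end{align}
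By~\eqref{ZEq}, the series $Z_{0j}$ converge $q$-adically to
$$
Z:=1+(q-1)[x]_q,
\qquad\hbox{and}\qquad
Z-Z_{0j}=O(q^{s_j}).
$$
It suffices to study the continuation of~$Z$.

\subsection{Existence of walls}

\begin{lem}
\label{ExistLem}
If~\eqref{GrowthEq} holds, then the heights $H(l)$ are unbounded.
In particular, systems of walls exist.
\end{lem}

\begin{proof}
Suppose that $H(l)<H$ for all~$l$.
Then every index lies in an interval~$I$ with $\sum_{i\in I}a_i<H|I|\lambda(|I|)$.
Cover $[1,n]$ by a minimal family of such intervals.
Their union is an interval $[1,n']$ with $n'\ge n$, and no index lies in more than two of them.
Hence $s_{n'}\le2Hn'\lambda(n')$, which contradicts~\eqref{GrowthEq} for large~$n$.
Each height is finite, so we can choose $l_1<l_2<\cdots$ with $H(l_j)\ge j$.
\end{proof}

\subsection{Factorization at a wall}
We use a standard form of Cartan's minimum modulus estimate.

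\begin{lem}
\label{CartanLem}
Let $0<r<r_1<1$.
There is a constant~$C$ with the following property.
If $P$ is holomorphic on $|q|\le r_1$, with $P(0)=1$ and $|P|\le e^k$ for some $k\ge1$, and if $0<\eta\le1/e$, then $|P|\ge\eta^{Ck}$ on $|q|\le r$ outside disks of size at most~$\eta$.
\end{lem}

\begin{proof}
Fix $r_2\in(r,r_1)$.
By Jensen's formula, $P$ has $\nu=O(k)$ zeros in $|q|\le r_2$.
Write $P=pg$, where $p$ is the monic polynomial with these zeros.
Then $|g(0)|\ge1$, and $|g|\le e^{O(k)}$ by the maximum principle.
Harnack's inequality gives $|g|\ge e^{-O(k)}$ on $|q|\le r$.
By Cartan's lemma~\cite[Lecture~11]{Lev}, $|p|\ge(\eta/2e)^\nu$ outside disks of size at most~$\eta$.
\end{proof}

\begin{prop}
\label{DecProp}
For every $r\in(0,1)$ there are constants $c>0$ and $H_0$ such that the following holds.
If $0\le i<l<j$ and $H:=H(l)\ge H_0$, then
$$
\left|\frac{P_{ij}}{P_{il}P_{lj}}-1\right|\le e^{-cH}
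$$
on $|q|\le r$, outside disks of size at most~$e^{-cH}$.
\end{prop}

The constants do not depend on the lengths $l-i$ and $j-l$.

\begin{proof}
By~\eqref{FactEq}, it is enough to show that $|q|^{a_l/2}|Z_{lj}|$ and $|q|^{a_l/2}|Y_{il}|$ are exponentially small in~$H$, outside disks of exponentially small size.

Let $t=\log(1/r)$.
Choose $C\ge1$, depending only on~$r$, so that on $|q|\le r$ the following hold for all $i'<j'$.
The entries of~$E_{i'j'}$ and $|1-\beta|^{j'-i'}$ are at most~$C^{j'-i'}$, and, for $\eta\le1/e$, we have $|P_{i'j'}|\ge\eta^{C(j'-i')}$ outside disks of size at most~$\eta$.
The last property is Lemma~\ref{CartanLem}.
For $k\ge0$ put
$$
j_k=\min(j,\,l+2^k),
\qquad
\eta_k=e^{-bH\lambda(2^k)},
\qquad\hbox{where}\quad b=\frac t{40\,C}.
$$
Remove the disks associated with the functions $P_{l,j_k}$ and the numbers~$\eta_k$.
Since $\log(2^k+16)>e$, their total size for $bH\ge2$ is at most
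$$
\sum_{k\ge0}\big(\log(2^k+16)\big)^{-bH}\le e^{2-bH}\sum_{k\ge0}\big(\log(2^k+16)\big)^{-2}=O(e^{-bH}).
$$

Suppose that $j_k<j$, so that $j_k=l+2^k$.
By the definition of the height,
$$
a_l+\cdots+a_{j_k}\ge H\,2^k\lambda(2^k).
$$
Since $\lambda(2m)\le2\lambda(m)$, we have $\eta_{k+1}\ge\eta_k^2$.
Hence, outside the disks, \eqref{ZEq} gives
$$
|q|^{a_l/2}\,\big|Z_{l,j_{k+1}}-Z_{l,j_k}\big|
\le e^{-tH2^k\lambda(2^k)/2}\;C^{2^{k+1}}\;\eta_k^{-5C2^k}
\le e^{-tH2^k/4},
$$
provided $H_0$ is large enough.
Moreover $Z_{l,j_0}=1$ and $a_l\ge H$.
Summing over~$k$, we obtain $|q|^{a_l/2}|Z_{lj}|=O(e^{-tH/4})$.

The estimate for~$Y_{il}$ is obtained in the same way from~\eqref{YEq}, using the indices $\max(i,\,l-2^k)$ and the initial value $Y_{l-1,l}=-\beta$.
\end{proof}

\subsection{Zeros give poles}
A pole of a rational approximant need not be close to a pole of the function it approximates.
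The next lemma shows that truncation at a wall creates no extra poles.

\begin{lem}
\label{PoleLem}
Assume~\eqref{GrowthEq}.
Let $0<r<r'<\rmer(x)$, and let $p$ be the number of poles of~$Z$ in $|q|\le r'$.
If $H(l)$ is large enough, then $P_{0l}$ has at most $p$ zeros in $|q|\le r$.
Zeros and poles are counted with multiplicity.
\end{lem}

\begin{proof}
Choose $r''\in(r',\rmer(x))$ and a polynomial~$\Pi$ with $\Pi(0)=1$ such that $\Pi Z$ is holomorphic on $|q|\le r''$.
On this disk the function $\Pi\,(P_{0j}Z-Q_{0j})$ is holomorphic and bounded by~$e^{O(j)}$.
It vanishes at~$0$ to order at least~$s_j$.
Apply the Schwarz lemma to it, and Lemma~\ref{CartanLem} to $\Pi P_{0j}$.
On $|q|\le r'$, outside disks of size at most $(r'-r)/8$, we get
\begin{equation}
\label{ConvEq}
|Z-Z_{0j}|\le e^{O(j)}\,(r'/r'')^{s_j}.
\end{equation}
The right-hand side tends to~$0$, because $s_j/j\to\infty$.

Fix $l$ so that Proposition~\ref{DecProp} applies with the radius~$r'$ and $e^{-cH(l)}\le(r'-r)/8$.
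From $E_{lj}=(E_{0l}T^{a_l})^{-1}E_{0j}$ we obtain
$$
\frac{P_{lj}}{P_{0j}}=\xi+\tau Z_{0j}\qquad(j>l),
$$
where $\xi$ and~$\tau$ are rational functions, independent of~$j$ and holomorphic in $0<|q|<1$.
Put $h=\xi+\tau Z$.
This is the $q$-adic limit of the series $P_{lj}/P_{0j}$, so it has no pole at~$0$.
It therefore has at most $p$ poles in $|q|\le r'$.

Take $j$ large.
There is a circle $|q|=\rho$, with $r<\rho<r'$, that misses the disks of~\eqref{ConvEq}, the disks of Proposition~\ref{DecProp} for the triple $(0,l,j)$, and the poles of~$h$.
On this circle
$$
|P_{0l}\,h-1|\le|P_{0l}\,\tau|\,|Z-Z_{0j}|+\left|\frac{P_{0l}P_{lj}}{P_{0j}}-1\right|<\frac12.
$$
So $P_{0l}h$ has winding number~$0$.
By the argument principle, $P_{0l}$ has no more zeros inside the circle than $h$ has poles.
\end{proof}

\subsection{Proof of Theorem~\ref{WallThm}}
Walls exist by Lemma~\ref{ExistLem}.
Fix a system of walls, and write $B_j:=P_{l_j,l_{j+1}}$.
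Let $0<r<r'<1$.
Apply Proposition~\ref{DecProp}, with the radius~$r'$, to the triples $(i,l_j,l_{j+1})$ for $i=0,1$ and $j\ge N$.
The series $\sum_je^{-cH(l_j)}$ converges.
So for every large~$N$ there is a circle~$\Gamma$ about~$0$, of radius between $r$ and~$r'$, that misses all the disks and all zeros of the functions~$P_{ij}$.
On~$\Gamma$, for $n>N$,
\begin{equation}
\label{ProdEq}
\frac{P_{i,l_n}}{B_N\cdots B_{n-1}}=P_{i,l_N}\prod_{j=N}^{n-1}(1+w_{ij}),
\qquad\hbox{where}\qquad
\sum_{j\ge N}\max_\Gamma|w_{ij}|<1.
\end{equation}
If $\nu$ denotes the number of zeros inside~$\Gamma$, the argument principle gives
\begin{equation}
\label{CountEq}
\nu(P_{0,l_n})=\nu(P_{0,l_N})+\sum_{j=N}^{n-1}\nu(B_j).
\end{equation}

\begin{lem}
\label{SuffLem}
If $\nu(B_j)=0$ for all $j\ge N$, then $Z$ is meromorphic inside~$\Gamma$.
If moreover $\nu(P_{0,l_N})=0$, then $Z$ is holomorphic inside~$\Gamma$.
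\end{lem}

\begin{proof}
The left-hand sides of~\eqref{ProdEq} are holomorphic inside~$\Gamma$ and converge uniformly on~$\Gamma$.
So they converge inside~$\Gamma$ to holomorphic functions~$\Phi_i$, with $\Phi_i(0)=1$ and $\nu(\Phi_0)=\nu(P_{0,l_N})$.
The relation $E_{0j}=FT^{a_1}E_{1j}$ gives
$$
1-\beta Z_{0j}=(1-\beta)\,\frac{P_{1j}}{P_{0j}}.
$$
Along $j=l_n$ the right-hand side converges uniformly near~$0$, and the left-hand side converges $q$-adically.
Hence $1-\beta Z=(1-\beta)\,\Phi_1/\Phi_0$.
Since $\beta$ vanishes only at~$0$, both claims follow.
\end{proof}

If $r'<\liminf z(\bb_j)$, then for large~$N$ Lemma~\ref{SuffLem} gives $\rmer(x)\ge r$.
If $r'<\rmer(x)$, then Lemma~\ref{PoleLem}, applied to $r'$ and a slightly larger radius, shows that the left-hand side of~\eqref{CountEq} is bounded.
So $\nu(B_j)=0$ for large~$j$, and $\liminf z(\bb_j)\ge r$.
Since $r<r'$ are arbitrary, the first formula is proved.

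Put $z_j=z(a_1,\ldots,a_{l_j-1})$.
If $r'<\rc(x)$, then Lemma~\ref{PoleLem} with $p=0$ gives $\liminf z_j\ge r$.
If $r'<\limsup z_j$, then the left-hand side of~\eqref{CountEq} vanishes for infinitely many~$n$.
So every term on the right vanishes, and Lemma~\ref{SuffLem} gives $\rc(x)\ge r$.
Thus $z_j\to\rc(x)$, and Theorem~\ref{WallThm} is proved.

\begin{rem}
\label{GapRem}
The factor $\log\log n$ serves only to make the sizes~$\eta_k$ summable in Proposition~\ref{DecProp}.
Without it, we cannot exclude that the exceptional disks of different scales join into a long chain.

This growth is not necessary for meromorphy: the condition $a_n\to\infty$ suffices, at any rate.
Indeed, given $r<1$, choose $\delta>0$ so that $|F(\zeta)|\le2$ for $|\zeta|\le\delta$ and $|q|\le r$.
If $2r^{a_j}\le\delta$ for all $j>l$, then $|Z_{lj}|\le2$ on $|q|\le r$ for all $j>l$.
The $q$-adic limit of the~$Z_{lj}$ is then holomorphic in $|q|<r$, and $Z$ is its image under $E_{0l}T^{a_l}$.
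\end{rem}

\section{Hurwitz numbers and $\pi$}\label{ExSec}

\subsection{Hurwitz numbers}
We call $x$ a \emph{Hurwitz number} if its partial quotients are eventually given by
$$
a_{n_0+kd+i}=p_i(k),\qquad1\le i\le d,
$$
with polynomials~$p_i$ that are not all constant.
The \emph{constant blocks} of~$x$ are the strings, possibly empty, of constant entries between consecutive non-constant ones.
There are finitely many different constant blocks.

\begin{prop}
\label{HurProp}
For a Hurwitz number, $\rmer(x)$ is the minimum of $z(\bb)$ over the constant blocks~$\bb$.
In particular, $\rmer(x)$ is algebraic, and $[x]_q$ is meromorphic in the unit disk if and only if all the polynomials~$K_\bb$ are products of cyclotomic polynomials.
\end{prop}

\begin{proof}
The positions~$l$ of the non-constant entries have gaps at most~$d$, and $a_l\ge cl$ for some $c>0$.
Consider an interval of length~$m$ containing such a position~$l$.
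Its last index is at least $\max(l,m)$.
Using $a_l$ itself when $m$ is bounded, and the right half of the interval otherwise, we see that its sum is at least $c'm\max(l,m)$, for some $c'>0$.
Hence~\eqref{GrowthEq} holds, and $H(l)\ge\sqrt l$ for large~$l$.
These positions form a system of walls, and Theorem~\ref{WallThm} applies.
\end{proof}

\begin{ex}
The first block polynomials are
$$
K_\emptyset=K_{(1)}=1,
\qquad
K_{(2)}=1+q^2,
\qquad
K_{(3)}=1+q^2+q^3,
\qquad
K_{(1,b)}=1+q+\cdots+q^b.
$$

(a) The only constant block of $e=[2,1,2,1,1,4,1,1,6,\ldots]$ is $(1,1)$.
So $[e]_q$ is meromorphic in the unit disk, as Etingof's formula also shows.
The same conclusion holds for
$$
e^2=[7,2,1,1,3,18,5,1,1,6,30,\ldots]
\qquad\hbox{and}\qquad
\tan1=[1,1,1,3,1,5,1,7,\ldots].
$$

(b) For $x=[0,3,1,3,2,3,3,3,4,3,5,\ldots]$ the constant block is~$(3)$.
Here $\rmer(x)=0.826\ldots$ is the modulus of the non-real roots of $1+q^2+q^3$.

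(c) For any block~$\bb$, the $q$-deformation of $[0,\bb,1,\bb,2,\bb,3,\ldots]$ is meromorphic in the unit disk if and only if $z(\bb)=1$.
For blocks of even length, this says that $[0,\bb]$ is a Kronecker fraction in the sense of~\cite{EVW}.
Any criterion for meromorphy must therefore involve these fractions.
We do not classify them here.
\end{ex}

\subsection{The case of $\pi$}
The computations in~\cite{MGO} suggested that $[\pi]_q$ might have radius of convergence~$1$.
By Theorem~\ref{MeanThm}, this would imply that the mean of the partial quotients of~$\pi$ tends to infinity, whereas they are not even known to be unbounded.
If $\pi$ satisfies~\eqref{GrowthEq}, then Theorem~\ref{WallThm} shows that radius~$1$ would also force the smallest zeros of the block polynomials to approach the unit circle.
Our results do not decide the question, since the continued fraction of~$\pi$ is unknown.

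\end{document}
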